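\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}

\title{Every 3-connected, essentially 8-connected\\ claw-free graph is Hamilton-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaiser and Vr\'ana proved that every 3-connected, essentially 9-connected claw-free graph is Hamilton-connected. We lower 9 to 8. For line graphs we prove more: essential cuts of size 6 or 7 are allowed, provided that they do not cut off a component with a dominating edge. The main tool extends the classical construction of spanning trails from two edge-disjoint spanning trees. It is proved by a short homological argument in an exterior algebra of characteristic 2.
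\end{abstract}

\section{Introduction}

Graphs are finite and loopless and may have parallel edges. Line graphs and claw-free graphs are simple, and ``line graph'' includes line graphs of multigraphs. A vertex cut $Z$ of a graph $L$ is \emph{essential} if at least two components of $L-Z$ contain an edge. The graph $L$ is \emph{essentially $k$-connected} if it has more than $k$ vertices and no essential cut of size less than $k$. It is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path.

Thomassen~\cite{Tho} conjectured that every 4-connected line graph is hamiltonian. Motivated by this, Lai, Shao, Wu and Zhou~\cite{LSWZ} proved that every 3-connected, essentially 11-connected line graph is hamiltonian, and asked how far 11 can be lowered. Yang, Lai, Li and Guo~\cite{YLLG} strengthened the conclusion to Hamilton-connectedness, and Li and Yang~\cite{LY} lowered 11 to 10. To our knowledge, the best previous results are the following.
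\begin{itemize}
\item Every 3-connected, essentially 9-connected claw-free graph is Hamilton-connected (Kaiser and Vr\'ana~\cite{KV}).
\item Every 5-connected, essentially 8-connected line graph is Hamilton-connected (Gu, Liu and Yu~\cite{GLY}, who note that this extends to claw-free graphs).
\end{itemize}
In the first statement, 9 cannot be replaced by 4; see~\cite{YXLG,KV}. Our main result contains both statements.

\begin{theorem}\label{t:main}
Every 3-connected, essentially 8-connected claw-free graph is Hamilton-connected. In particular, this holds for line graphs.
\end{theorem}

For line graphs we prove a stronger result. An edge $uv$ of a graph is \emph{dominating} if every other vertex is adjacent to $u$ or $v$.

\begin{theorem}\label{t:strong}
Let $L$ be a 3-connected, essentially 6-connected line graph. Suppose that for every essential cut $Z$ with $|Z|\le 7$, no component of $L-Z$ has a dominating edge. Then $L$ is Hamilton-connected.
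\end{theorem}

\paragraph{The method.}
Hamilton paths in a line graph $L(G)$ come from trails in $G$ that meet every edge. The classical way to find such trails, due to Jaeger~\cite{Jae}, uses two edge-disjoint spanning trees: one provides connectivity and the other corrects parities. At essential connectivity 8, the obstacle to this approach is a pair of adjacent vertices of degree 3 in $G$. We treat such a pair, with its five edges, as a single piece. Theorem~\ref{t:network} shows that a partition condition of Tutte--Nash-Williams type is still sufficient when these pieces are given suitable fractional weights.

The proof rests on Lemma~\ref{l:ext}. This lemma is an algebraic analogue of the theorem of Aharoni and Berger~\cite{AB} on the intersection of a matroid and a simplicial complex. Its hypothesis concerns sets of the kind studied by Aramova, Avramov and Herzog~\cite{AAH}. We also use a standard group algebra identity, in the spirit of Olson~\cite{Ols}. The count in Section~\ref{s:count} is similar to the discharging in~\cite{GLY}. All of these steps are proved in full.

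\paragraph{Results used without proof.}
The \emph{core} of a graph $G$, introduced by Shao~\cite{Shao}, is obtained by deleting the vertices of degree 1 and suppressing those of degree 2, discarding loops. We use three published results.
\begin{enumerate}[(A)]
\item A graph has two edge-disjoint spanning trees if and only if, for every partition $\PP$ of its vertices, at least $2(|\PP|-1)$ edges join different classes \cite{Tut,NW}.
\item If $L(G)$ is 3-connected and the core of $G$ has two edge-disjoint spanning trees, then $L(G)$ is Hamilton-connected (\cite[Lemma~3.3]{LLS}, in the form stated in~\cite{KV}).
\item Every connected claw-free graph $\Gamma$ is a spanning subgraph of a line graph $\mathrm{cl}^M(\Gamma)$ that is Hamilton-connected if and only if $\Gamma$ is \cite[Theorem~9]{RV}. If $\Gamma$ is essentially $k$-connected, then so is $\mathrm{cl}^M(\Gamma)$ (\cite{KV}, section on claw-free graphs).
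\end{enumerate}
Adding edges preserves 3-connectivity, so by (C) Theorem~\ref{t:main} follows from Theorem~\ref{t:strong}. The rest of the paper proves Theorem~\ref{t:strong}.

\section{A lemma on exterior algebras}

Let $K$ be the algebraic closure of $\F$, and let $U$ be a finite-dimensional $K$-space. In characteristic 2 the exterior algebra $\Lambda U$ is commutative, with $u^2=0$ for $u\in U$. We write its product by juxtaposition. For $\xi\in U^*$, the \emph{contraction} $\iota_\xi$ is the derivation of $\Lambda U$ with $\iota_\xi u=\xi(u)$ for $u\in U$. It satisfies $\iota_\xi^2=0$. If $\xi\ne0$, its kernel is $\Lambda(\ker\xi)$.

A \emph{$U$-complex} is a finite-dimensional graded $K$-space $A=\bigoplus_{i\ge0}A_i$ with operators $\iota_\xi$ ($\xi\in U^*$) of degree $-1$ that depend linearly on $\xi$ and satisfy $\iota_\xi^2=0$. Expanding $\iota_{\xi+\eta}^2=0$ shows that these operators commute. We write $H_i(A,\xi)$ for the $i$th homology of $(A,\iota_\xi)$, and put
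\[
R_i(A)=\{\xi\in U^*: H_i(A,\xi)\neq0\}.
\]

\begin{lemma}\label{l:ext}
Let $n=\dim U$ and let $A$ be a $U$-complex. Let $\varphi\colon A\to\Lambda U$ be a degree-preserving linear map that commutes with every $\iota_\xi$ and satisfies $\varphi(A_0)\ne0$. Suppose that for $0\le i<n$, the set $R_i(A)$ is contained in a finite union of linear subspaces of dimension at most $i$. Then $\varphi(A_n)\neq0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$. Since $K$ is infinite, there is a nonzero $\zeta\in U^*$ with
\begin{equation}\label{e:exact}
H_i(A,\zeta)=0\qquad(0\le i<n).
\end{equation}
Put $\bar U=\ker\zeta\subseteq U$ and $\bar A=\ker\iota_\zeta\subseteq A$. Each $\iota_\eta$ preserves $\bar A$, and its restriction to $\bar A$ depends only on the image of $\eta$ in $U^*/K\zeta=\bar U^*$. Thus $\bar A$ is a $\bar U$-complex. Moreover $\varphi(\bar A)\subseteq\Lambda\bar U$ and $\bar A_0=A_0$.

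\smallskip
\emph{Claim. Let $i\le n-2$ and $\eta\in U^*$. If $H_i(A,\eta+\lambda\zeta)=0$ for all $\lambda\in K$, then $H_i(\bar A,\eta)=0$.}
\smallskip

Consider the complex $A[t]=A\otimes_K K[t]$ with differential $D=\iota_\eta+t\iota_\zeta$, and let $M$ be its $i$th homology. For each $\lambda\in K$ there is an exact sequence of complexes
\[
0\longrightarrow A[t]\xrightarrow{\ t-\lambda\ }A[t]\longrightarrow(A,\iota_{\eta+\lambda\zeta})\longrightarrow0 .
\]
Its long exact sequence gives $M=(t-\lambda)M$. This holds for every $\lambda$, the $K[t]$-module $M$ is finitely generated, and $K$ is algebraically closed. Hence $M=0$.

Now let $z\in\bar A_i$ satisfy $\iota_\eta z=0$. Then $Dz=0$, so $z=Dy$ for some $y=\sum_{k=0}^m t^ky_k$ with $y_k\in A_{i+1}$. Choose $m\ge0$ as small as possible. Comparing coefficients of $t^{m+1}$ gives $\iota_\zeta y_m=0$. As $i+1<n$, it follows from \eqref{e:exact} that $y_m=\iota_\zeta w$ for some $w\in A_{i+2}$. If $m\ge1$, replacing $y$ by $y-D(t^{m-1}w)$ contradicts the choice of $m$. So $m=0$, $y_0\in\bar A_{i+1}$ and $z=\iota_\eta y_0$. This proves the claim.

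By the claim, for $i\le n-2$ the set $R_i(\bar A)$ lies in the image of $R_i(A)$ in $\bar U^*$. It is therefore contained in a finite union of subspaces of dimension at most $i$. By induction there is $z\in\bar A_{n-1}$ with $\varphi(z)\ne0$. By \eqref{e:exact}, $z=\iota_\zeta y$ for some $y\in A_n$. Then $\iota_\zeta\varphi(y)=\varphi(z)\ne0$, so $\varphi(y)\ne0$.
\end{proof}

\section{Connected subgraphs with prescribed parities}

A \emph{network} is a graph consisting of a nonempty set $S$ of \emph{terminals} and a family of \emph{pieces}. Distinct pieces share no edges and no vertices outside $S$. There are two kinds of pieces.
\begin{itemize}
\item A \emph{link} is a path with two distinct ends in $S$ and no inner vertex in $S$.
\item An \emph{H-piece} has two \emph{centres} $w_1,w_2\notin S$, a \emph{middle edge} $w_1w_2$, and four \emph{legs} $w_1a_1$, $w_1b_1$, $w_2a_2$, $w_2b_2$. Its \emph{ends} $a_1,b_1,a_2,b_2$ lie in $S$. The legs are distinct edges, but the ends need not be distinct.
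\end{itemize}

Let $\PP$ be a partition of $S$. A piece $g$ has \emph{weight} $W_g(\PP)=0$ if all its ends lie in one class. Otherwise we say that $g$ \emph{crosses} $\PP$, and we put
\[
W_g(\PP)=\begin{cases}1&\text{if $g$ is a link,}\\ (2+j_g(\PP))/3&\text{if $g$ is an H-piece.}\end{cases}
\]
Here $j_g(\PP)$ is the number of indices $i\in\{1,2\}$ for which $a_i$ and $b_i$ lie in different classes. Let $W(\PP)=\sum_gW_g(\PP)$.

\begin{theorem}\label{t:network}
Suppose that a network satisfies $W(\PP)\ge2(|\PP|-1)$ for every partition $\PP$ of $S$. Let $T\subseteq S$ have even size. Then the network has a connected subgraph that contains $S$, contains a centre of every H-piece, and has $T$ as its set of vertices of odd degree.
\end{theorem}

\begin{proof}
Let $V\subseteq\F^S$ be the space of even subsets of $S$, and let $r=\dim V=|S|-1$. We identify terminals with the standard basis vectors of $\F^S$.

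\medskip\noindent\textbf{Step 1: states.}
To each piece $g$ we attach an $\F$-space $N_g$, a linear map $\partial\colon N_g\to V$, and a set of \emph{states} in $N_g$. Each state $s$ determines a set $E(s)$ of edges of $g$.

For a link with ends $a,b$, let $N_g=\{0,u\}$ and $\partial u=a+b$. Both elements are states. We let $E(0)$ be empty and $E(u)$ be the whole link.

For an H-piece, let $N_g$ be the 3-dimensional space of even sets of legs. Let $\partial x$ be the sum of the terminal ends of the legs in $x$, and let $p_i\in N_g$ be the pair of legs at $w_i$. The states are the \emph{nonzero} elements of $N_g$. The set $E(s)$ consists of the legs in $s$, together with the middle edge if $s$ has exactly one leg at each centre.

In both cases $\partial s$ is the set of vertices of odd degree in $E(s)$. Let $C(s)\subseteq V$ be spanned by the vectors $a+b$, where $a$ and $b$ are terminals connected in $E(s)$. Then
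\begin{equation}\label{e:C}
\partial s\in C(s)\ \text{ for every state $s$},\qquad \partial p_1,\partial p_2\in C(p_1+p_2).
\end{equation}
It suffices to choose a state $s_g$ of each piece so that
\begin{equation}\label{e:goal}
\sum_g\partial s_g=T\qquad\text{and}\qquad\sum_gC(s_g)=V .
\end{equation}
Indeed, consider the subgraph formed by $S$ and the edges of all the sets $E(s_g)$. It has the required parities by the first equation. All terminals lie in one component by the second, and every component contains a terminal. It contains a centre of each H-piece because states of H-pieces are nonzero.

\medskip\noindent\textbf{Step 2: a complex for each piece.}
Let $U_g=(N_g\oplus N_g)\otimes K$. For $x\in N_g\otimes K$, write $x'$ and $x''$ for the copies of $x$ in the first and second summand. Informally, the first copy records connectivity and the second records freedom to change parities.

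Let $B_g\subseteq\Lambda U_g$ be the $K$-span of the \emph{generators} $b$ in the following table. Here $x$ and $y$ range over distinct nonzero elements of $N_g$. The last two columns are used in Step~4.
\[
\begin{array}{l|l|l|l}
\text{piece}&\text{generator }b&\tau&\widehat b\\ \hline
\text{link}&1&0&[0]\\
&u'&u&u[u]\\
&u''&0&[0]+[u]\\ \hline
\text{H-piece}&1&p_1&[p_1]\\
&x'&x&x[x]\\
&x''&\text{any }\tau\notin\langle x\rangle&[\tau]+[\tau+x]\\
&x''y''&\text{any }\tau\notin\langle x,y\rangle&[\tau]+[\tau+x]+[\tau+y]+[\tau+x+y]\\
&x'y''+y'x''&x+y&x[x]+y[y]+(x+y)[x+y]\\
&p_1'p_2''&p_1&p_1[p_1]+p_1[p_1+p_2]\\
&p_1'p_2'&p_1+p_2&p_1p_2[p_1+p_2]
\end{array}
\]
The space $B_g$ is graded, contains $K\oplus U_g$, and vanishes in degrees above 2. It is therefore closed under all contractions.

Write $\xi\in U_g^*$ as a pair $(\alpha,\beta)$, where $\xi(x'+y'')=\alpha(x)+\beta(y)$. We claim:
\begin{enumerate}[(i)]
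\item If $\xi\ne0$, then $H_0(B_g,\xi)=0$.
\item If $g$ is an H-piece and at least three of $\alpha(p_1),\alpha(p_2),\beta(p_1),\beta(p_2)$ are nonzero, then also $H_1(B_g,\xi)=0$.
\end{enumerate}
Statement (i) is clear. For (ii), let $I\subseteq U_g$ be the image under $\iota_\xi$ of the degree 2 part of $B_g$. Since $\ker\xi$ has dimension 5, we must show that $\dim I\ge5$. Let $\pi\colon U_g\to N_g\otimes K$ be the projection $x'+y''\mapsto x$.

As $\beta\ne0$, the vectors $\beta(y)x+\beta(x)y$ span the 2-dimensional space $\ker\beta$. We have
\[
\iota_\xi(x''y'')=\bigl(\beta(y)x+\beta(x)y\bigr)'',\qquad
\pi\iota_\xi(x'y''+y'x'')=\beta(y)x+\beta(x)y .
\]
Hence $\dim(I\cap\ker\pi)\ge2$ and $\pi(I)\supseteq\ker\beta$. It remains to find an element of $\pi(I)$ on which $\beta$ does not vanish. Now
\[
\beta\bigl(\pi\iota_\xi(p_1'p_2'')\bigr)=\beta(p_1)\beta(p_2),\qquad
\beta\bigl(\pi\iota_\xi(p_1'p_2')\bigr)=\alpha(p_1)\beta(p_2)+\alpha(p_2)\beta(p_1).
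\]
If the first value is zero, then exactly one $\beta(p_i)$ is zero and both $\alpha(p_i)$ are nonzero, so the second value is nonzero. Thus $\dim\pi(I)=3$, and (ii) follows.

\medskip\noindent\textbf{Step 3: a nonzero product of top degree.}
Let $U=(V\oplus V)\otimes K$, which has dimension $2r$. We use the notation $v',v''$ in $U$ as well. The maps $\partial$ induce linear maps $U_g\to U$, and hence an algebra homomorphism $\varphi\colon\bigotimes_g\Lambda U_g\to\Lambda U$. For $\xi\in U^*$, let $\xi_g\in U_g^*$ be its pullback.

Put $A=\bigotimes_gB_g$, and let $(A,\iota_\xi)$ be the tensor product of the complexes $(B_g,\iota_{\xi_g})$. Then $A$ is a $U$-complex, $\varphi$ commutes with every $\iota_\xi$, and $\varphi(1)=1$. We check the remaining hypothesis of Lemma~\ref{l:ext}.

An element $\xi\in U^*$ is a pair $(\alpha,\beta)$ of functions $S\to K$, each taken modulo constants. Let $\PP_\alpha$ and $\PP_\beta$ be the partitions of $S$ into their level sets. Note that $\alpha(a+b)=0$ exactly when $a$ and $b$ lie in the same class of $\PP_\alpha$, and likewise for $\beta$. Define
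\[
h_g=\begin{cases}
0&\text{if $g$ crosses neither $\PP_\alpha$ nor $\PP_\beta$,}\\
2&\text{if $g$ is an H-piece and }j_g(\PP_\alpha)+j_g(\PP_\beta)\ge3,\\
1&\text{otherwise.}
\end{cases}
\]
If $g$ crosses one of the two partitions, then $\xi_g\ne0$. So by (i) and (ii), $H_i(B_g,\xi_g)=0$ for $i<h_g$. By the K\"unneth formula, $H_i(A,\xi)=0$ for $i<\sum_gh_g$.

In the three cases above, $W_g(\PP_\alpha)+W_g(\PP_\beta)$ is at most $0$, $8/3$ and $2$, respectively. In each case it is at most $2h_g$. Therefore $\xi\in R_i(A)$ implies
\[
i\ \ge\ \sum_gh_g\ \ge\ \tfrac12\bigl(W(\PP_\alpha)+W(\PP_\beta)\bigr)\ \ge\ (|\PP_\alpha|-1)+(|\PP_\beta|-1).
\]
The right side is the dimension of a subspace of $U^*$ that contains $\xi$: the space of pairs of functions constant on the classes of $\PP_\alpha$ and of $\PP_\beta$, respectively. There are finitely many pairs of partitions, so $R_i(A)$ lies in a finite union of subspaces of dimension at most $i$.

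By Lemma~\ref{l:ext}, $\varphi(A_{2r})\ne0$. Hence we can choose one generator $b_g$ for each piece so that $\prod_g\varphi(b_g)$ is a nonzero element of $\Lambda^{2r}U$.

Each generator is homogeneous in the primed vectors and in the doubly primed vectors. Multiplying out the expressions in the table therefore gives
\[
\prod_g\varphi(b_g)=\sum_k u_{k1}'\cdots u_{kr}'\,v_{k1}''\cdots v_{kr}''
\]
for certain vectors $u_{ki},v_{ki}\in V$. Fix a basis of $V$, and use it to define determinants. The nonvanishing of the product says that, in $\F$,
\begin{equation}\label{e:det}
\sum_k\det(u_{k1},\dots,u_{kr})\det(v_{k1},\dots,v_{kr})=1 .
\end{equation}

\medskip\noindent\textbf{Step 4: from the product to states.}
We work in the commutative ring $\Lambda V\otimes\F[V]$. Here $\Lambda V$ is the exterior algebra over $\F$, and $\F[V]$ is the group algebra, with basis $[v]$ ($v\in V$) and product $[v][w]=[v+w]$. Let $\sigma=\sum_{v\in V}[v]$. Then $[v]\sigma=\sigma$ for all $v\in V$, and
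\begin{equation}\label{e:group}
\prod_{i=1}^r\bigl(1+[v_i]\bigr)=\det(v_1,\dots,v_r)\,\sigma\qquad(v_1,\dots,v_r\in V).
\end{equation}
Indeed, if the $v_i$ form a basis, then each element of $V$ is a subset sum exactly once. Otherwise each element is a subset sum an even number of times.

For a generator $b$, define $\widehat b$ as follows. In the expression for $b$ in the table, replace each factor $z'$ by $\partial z\in\Lambda V$ and each factor $z''$ by $1+[\partial z]$. Then multiply by $[\partial\tau]$, with $\tau\in N_g$ as listed. The results are in the last column, where the symbol $\partial$ is omitted. For example, for $b=x'y''+y'x''$ we get
\[
[x+y]\bigl(x(1+[y])+y(1+[x])\bigr)=x[x]+y[y]+(x+y)[x+y].
\]
By inspection of the table and \eqref{e:C},
\begin{equation}\label{e:form}
\text{$\widehat b$ is a sum of terms $c\,[\partial s]$, where $s$ is a state and $c\in\Lambda C(s)$.}
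\end{equation}

Let $\omega$ be the nonzero element of $\Lambda^rV$, and let $\tau_g$ be the element $\tau$ used for $b_g$. By \eqref{e:group} and \eqref{e:det},
\[
\prod_g\widehat{b_g}=\Bigl[\sum_g\partial\tau_g\Bigr]\sum_ku_{k1}\cdots u_{kr}\prod_{i=1}^r\bigl(1+[v_{ki}]\bigr)=\omega\sigma .
\]
In particular, the coefficient of $\omega[T]$ in this product is nonzero. Now expand the product using \eqref{e:form}. We obtain states $s_g$ and elements $c_g\in\Lambda C(s_g)$ such that $\sum_g\partial s_g=T$ and $\prod_gc_g$ has a nonzero component of degree $r$. Since $\prod_gc_g$ lies in the exterior algebra of $\sum_gC(s_g)$, this subspace has dimension $r$. So \eqref{e:goal} holds.
\end{proof}

\section{The core}\label{s:core}

From now on, $L=L(G)$ satisfies the hypotheses of Theorem~\ref{t:strong}, and $G$ has no isolated vertices. Two distinct edges are \emph{adjacent} if they share an end.

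Call a vertex of $G$ \emph{small} if its degree is at most 2, and let $V_0$ be the set of the other vertices. No two small vertices are adjacent, because $L$ has minimum degree at least 3. If $|V_0|=1$, then $L$ is complete, so we assume $|V_0|\ge2$.

Let $G_0$ be the graph on $V_0$ that has the edges of $G[V_0]$ and, for each small vertex with two distinct neighbours, one further edge joining these neighbours. We call these further edges \emph{subdivided}. A vertex of $V_0$ is \emph{marked} if it has a small neighbour in $G$. We write $d(v)$ for the degree of $v$ in $G_0$, and $d(X)$ for the number of edges of $G_0$ with exactly one end in $X$.

For $\emptyset\ne X\subsetneq V_0$, let $X^*$ consist of $X$ and all small vertices with a neighbour in $X$. Let $Z(X)$ be the set of edges of $G$ with exactly one end in $X^*$. Then $|Z(X)|=d(X)$. If $d(X)\le2$, then both $G[X^*]$ and $G-X^*$ contain an edge, since each contains a vertex whose degree in $G$ is at least 3. This contradicts the 3-connectivity of $L$. So $G_0$ is 3-edge-connected, and it is the core of $G$.

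By (B), we may assume that $G_0$ does not have two edge-disjoint spanning trees. For a partition of $V_0$ into $p$ classes with $2\le p\le5$, at least $\lceil3p/2\rceil\ge2p-2$ edges join different classes. So (A) gives
\begin{equation}\label{e:size}
|V_0|\ge6,\qquad\text{and if $|V_0|=6$ then $|E(G_0)|\le9$.}
\end{equation}

Note that if $G_0[X]$ contains two adjacent edges, then so does $G[X^*]$. Likewise, if $G_0-X$ contains two adjacent edges, then so does $G-X^*$.

\begin{lemma}\label{l:core}
The graph $G_0$ has the following properties.
\begin{enumerate}[(a)]
\item If $xy$ is an edge and $x$ is marked, then $d(x)+d(y)\ge10$.
\item If $xy$ and $yz$ are distinct edges, possibly with $x=z$, then $d(x)+d(y)+d(z)\ge12$.
\item If $\emptyset\ne X\subsetneq V_0$ and $d(X)\le5$, then one of the sets $X$ and $V_0\setminus X$ either is a single vertex, or consists of two vertices that are joined by exactly one edge and have degree sum at most $7$.
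\end{enumerate}
\end{lemma}

\begin{proof}
Let $e,f$ be adjacent edges of $G$, and let $X$ be the set of their ends in $V_0$. We first show that
\begin{equation}\label{e:eight}
d(X)\ge8.
\end{equation}
Every edge of $G[X^*]$ has an end in $X$. So the edges of $G[X^*]$ form a component of $L-Z(X)$ in which $ef$ is a dominating edge. If $G_0-X$ contains two adjacent edges, then $Z(X)$ is an essential cut of $L$, and \eqref{e:eight} holds by hypothesis.

Otherwise $G_0-X$ has maximum degree at most 1, so $d(X)\ge2|V_0\setminus X|$. Suppose that $d(X)\le7$. Since $|X|\le3$, it follows from \eqref{e:size} that $|X|=|V_0\setminus X|=3$. The three vertices outside $X$ have degree at least 3 and span at most one edge. So they span exactly one edge, and $d(X)=7$. Counting also $e$ and $f$, we get $|E(G_0)|\ge10$, contrary to \eqref{e:size}. This proves \eqref{e:eight}.

(a) If $xy$ is subdivided, let $e,f$ be the two corresponding edges of $G$. Otherwise let $e=xy$, and let $f$ join $x$ to a small vertex. In both cases \eqref{e:eight} gives $8\le d(\{x,y\})\le d(x)+d(y)-2$.

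(b) If one of the two edges is subdivided, then its ends are marked, and (a) gives a degree sum of at least 13. Otherwise both are edges of $G$, and \eqref{e:eight} gives $8\le d(\{x,y,z\})\le d(x)+d(y)+d(z)-4$.

(c) Since $L$ is essentially 6-connected, $Z(X)$ is not an essential cut. So for some $Y\in\{X,V_0\setminus X\}$, the graph $G_0[Y]$ has maximum degree at most 1. Then $5\ge d(Y)\ge2|Y|$, so $|Y|\le2$. If $|Y|=2$, the two vertices are adjacent, as otherwise $d(Y)\ge6$. Their degree sum is then $d(Y)+2\le7$.
\end{proof}

We now define a network $\NN$ in $G$. Let $w_1w_2$ be an edge of $G_0$ with $d(w_1)=d(w_2)=3$. By Lemma~\ref{l:core}(a), neither end is marked, so $w_1$ and $w_2$ have the same incident edges in $G$ as in $G_0$. By Lemma~\ref{l:core}(b), each edge adjacent to $w_1w_2$ leads to a vertex $v$ with $d(v)\ge6$. We take the five edges at $w_1$ and $w_2$ as an H-piece with centres $w_1,w_2$, and we do this for every such edge $w_1w_2$. These pieces have no edges or centres in common.

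Let $S$ be the set of vertices of $V_0$ that are not centres. Each edge of $G_0[S]$ corresponds to a path of length 1 or 2 in $G$, which we take as a link. This defines $\NN$. It has two properties that we will use.
\begin{enumerate}[(N1)]
\item Every edge of $G$ has an end in $S$ or is the middle edge of an H-piece.
\item If $v\in S$ and $d(v)\le5$, then all pieces containing $v$ are links, and there are $d(v)$ of them.
\end{enumerate}

\section{The partition inequality}\label{s:count}

\begin{lemma}\label{l:count}
Let $\PP$ be a partition of $S$ with $|\PP|\ge2$. Then $W(\PP)\ge2|\PP|$ in $\NN$, unless $\PP=\{\{v\},S\setminus\{v\}\}$ for a terminal $v$ with $d(v)=3$.
\end{lemma}

\begin{proof}
Consider a link with ends $x,y$, where $d(x)\le d(y)$. Since $x$ and $y$ are not centres, $d(y)\ge4$. Define the \emph{shares} of $x$ and $y$ in this link to be, respectively,
\[
\tfrac23,\ \tfrac13\quad\text{if }d(x)=3;\qquad
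\tfrac59,\ \tfrac49\quad\text{if }d(x)=4<d(y);\qquad
\tfrac12,\ \tfrac12\quad\text{otherwise.}
\]
We claim that
\begin{equation}\label{e:shares}
\text{the shares of a terminal $v$ with $d(v)\le5$ add up to at least 2.}
\end{equation}
We use (N2) and Lemma~\ref{l:core}(b).
\begin{itemize}
\item If $d(v)=3$, the sum is $3\cdot\frac23=2$.
\item If $d(v)=4$ and no link at $v$ leads to a vertex of degree 3, each of the four shares is at least $\frac12$. If one link does, the other three lead to vertices of degree at least 5, and the sum is $\frac13+3\cdot\frac59=2$.
\item If $d(v)=5$, at most one link at $v$ leads to a vertex of degree 3, so the sum is at least $\frac13+4\cdot\frac49>2$.
\end{itemize}

For $X\in\PP$, let $X^+$ consist of $X$ and all centres whose two legs both end in $X$. We distribute $W(\PP)$ among the classes. A crossing link gives the share of each of its ends to the class of that end. An H-piece gives $\frac13$ to $X$ for each of its edges that has exactly one end in $X^+$.

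Each piece $g$ gives away exactly its weight. This is clear for links and for pieces that do not cross $\PP$. For a crossing H-piece there are three cases.
\begin{itemize}
\item If $j_g(\PP)=0$, the middle edge is counted twice, for a total of $\frac23$.
\item If $j_g(\PP)=1$, exactly one centre lies in no set $X^+$. Its three edges are counted once each, for a total of 1.
\item If $j_g(\PP)=2$, the four legs are counted once each, for a total of $\frac43$.
\end{itemize}

We are done if every class receives at least 2, so suppose that a class $X$ receives less. Every share is at least $\frac13$, so $X$ receives at least $d(X^+)/3$. Hence $d(X^+)\le5$. Let $Y\in\{X^+,V_0\setminus X^+\}$ be the set given by Lemma~\ref{l:core}(c). All vertices of $Y$ have degree at most 5, and $Y$ contains a terminal because $|\PP|\ge2$. By (N2) this terminal is not adjacent to a centre, so $Y\subseteq S$. Thus either $Y=\{v\}$, or $Y=\{x,y\}$ with $d(x)=3$, $d(y)=4$ and exactly one link between $x$ and $y$.

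If $Y=X^+$, then $X=Y$. By \eqref{e:shares}, $X$ receives at least 2 when $|Y|=1$, and at least $2+2-1$ when $|Y|=2$. This contradicts the choice of $X$.

So $Y=V_0\setminus X^+$, and hence $Y=S\setminus X$. By (N2), only three possibilities remain:
\begin{itemize}
\item $\PP=\{X,\{v\}\}$ and $W(\PP)=d(v)$;
\item $\PP=\{X,\{x,y\}\}$ and $W(\PP)=5$;
\item $\PP=\{X,\{x\},\{y\}\}$ and $W(\PP)=6$.
\end{itemize}
The lemma holds in each of them.
\end{proof}

\section{Proof of Theorem~\ref{t:strong}}

Let $e_1,e_2$ be distinct edges of $G$. The \emph{inner vertices} of a trail $v_0f_1v_1\dots f_mv_m$ are $v_1,\dots,v_{m-1}$. It suffices to find a trail in $G$ with first edge $e_1$ and last edge $e_2$ whose inner vertices meet every edge of $G$. Indeed, following Harary and Nash-Williams~\cite{HNW}, assign each edge outside the trail to an index $i$ such that $v_i$ is an inner vertex incident with it, and insert it between $f_i$ and $f_{i+1}$. The resulting sequence of edges is a Hamilton path of $L$ from $e_1$ to $e_2$.

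We will construct a network $\NN'$ in $G$, with terminal set $S'\subseteq S$ and weight function $W'$, and two trails $Q_1,Q_2$, such that:
\begin{enumerate}[(1)]
\item $Q_i$ begins with $e_i$ and ends at a vertex $t_i\in S'$, and $Q_1$, $Q_2$, $\NN'$ are pairwise edge-disjoint;
\item every vertex of $S\setminus S'$ is an inner vertex of $Q_1$ or $Q_2$, and every H-piece of $\NN$ either is a piece of $\NN'$ or has a centre that is an inner vertex of $Q_1$ or $Q_2$;
\item $W'(\PP)\ge2(|\PP|-1)$ for every partition $\PP$ of $S'$.
\end{enumerate}
Suppose this has been done. Apply Theorem~\ref{t:network} to $\NN'$, with $T=\{t_1,t_2\}$ if $t_1\ne t_2$ and $T=\emptyset$ otherwise. The resulting subgraph has an Euler trail from $t_1$ to $t_2$, possibly of length zero. Traverse $Q_1$, then this Euler trail, then $Q_2$ backwards. By (2), the inner vertices of this trail include $S$ and a centre of every H-piece of $\NN$. By (N1), they meet every edge of $G$, as required.

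Condition (3) is trivial when $|\PP|=1$. There are two cases for the construction.

\medskip\noindent\textbf{Case 1: $e_1$ and $e_2$ lie in two different links at a terminal $v$ with $d(v)=3$.}
Let $g_1,g_2,g_3$ be the links at $v$, with $e_1$ in $g_1$ and $e_2$ in $g_2$. Let $Q_1$ begin with $e_1$, follow $g_1$ to $v$, and then traverse $g_3$. Let $Q_2$ begin with $e_2$ and follow $g_2$ to its end other than $v$. Obtain $\NN'$ by deleting $v$ and these three links.

Conditions (1) and (2) are clear. Let $\PP$ be a partition of $S\setminus\{v\}$ with at least two classes. Then $\PP\cup\{\{v\}\}$ has at least three classes, so Lemma~\ref{l:count} gives
\[
W'(\PP)=W\bigl(\PP\cup\{\{v\}\}\bigr)-3\ge2(|\PP|+1)-3 .
\]
This proves (3).

\medskip\noindent\textbf{Case 2: there is no such terminal.}
We keep $S'=S$.

Suppose first that $e_1$ and $e_2$ lie in the same H-piece. By symmetry we may assume that $e_2$ is a leg. Let $Q_2$ be the edge $e_2$, directed towards its terminal end. Let $Q_1$ begin with $e_1$, directed towards a centre, and continue along unused edges of the piece other than $e_2$ until it reaches a terminal. This is possible because each centre has at least two edges other than $e_2$. Obtain $\NN'$ by deleting the piece. This lowers the weight of any partition by at most $\frac43$.

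Otherwise, treat each $e_i$ as follows.
\begin{itemize}
\item Suppose that $e_i$ lies in no H-piece. By (N1) it has an end in $S$. Let $Q_i$ be the edge $e_i$, directed towards such an end. If $e_i$ lies in a link, delete that link.
\item Suppose that $e_i$ lies in an H-piece $g$. Name the centres so that $e_i$ is incident with $w_1$. Let $Q_i$ traverse $e_i$ towards $w_1$ and then a leg at $w_1$ other than $e_i$. Replace $g$ by the link $a_2w_2b_2$ if $a_2\ne b_2$, and delete $g$ if $a_2=b_2$.
\end{itemize}
Each of these operations lowers the weight of any partition $\PP$ by at most 1. For the second operation, note that $W_g(\PP)>1$ only when $j_g(\PP)=2$, and then the new link crosses $\PP$.

Thus, throughout Case 2, conditions (1) and (2) hold and $W'(\PP)\ge W(\PP)-2$. Lemma~\ref{l:count} now gives (3), except possibly when $\PP=\{\{v\},S\setminus\{v\}\}$ with $d(v)=3$. Since we are not in Case 1, at most one of the three links at such a terminal $v$ has been deleted. So $W'(\PP)\ge2$, and (3) holds for this partition too.

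This completes the proof of Theorem~\ref{t:strong}, and hence of Theorem~\ref{t:main}.\qed

\medskip
Let $k$ be the least integer such that every 3-connected, essentially $k$-connected claw-free graph is Hamilton-connected. We now have $5\le k\le8$. The argument above does not settle the case of essential connectivity 7, since both \eqref{e:shares} and (N2) use the full strength of Lemma~\ref{l:core}(b).

\end{document}
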